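\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{Exponential Convergence of Exact Diagonalization for the $D=\infty$ Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exact diagonalization treatment of the Hubbard model on the infinitely connected Bethe lattice converges exponentially in the number $N$ of bath sites, at every interaction, chemical potential and positive temperature. With an explicit quadrature in place of the least-squares fit, the loop has a fixed point for every $N$. This fixed point violates the mean-field equation by at most $65t^2e^{-\gamma N}$, where $\gamma\sim\pi^2/(2\ln\beta)$ at low temperature. Fixed points of the original loop with optimal fits obey the same law for large $N$. Both kinds approach exact solutions exponentially, even where these coexist or are degenerate. For $U\neq0$, no choice of bath converges faster than exponentially.
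\end{abstract}
\maketitle

The limit of infinite dimensions, introduced for lattice fermions by Metzner and Vollhardt \cite{MV}, turns the Hubbard model into one impurity in a self-consistent bath \cite{GK}. Caffarel and Krauth \cite{CK} proposed to replace this bath by a few sites, fitted on the imaginary axis, and to diagonalize the resulting Anderson Hamiltonian. In their data the misfit fell by a roughly fixed factor per added site. Later numerical work confirmed the fast convergence \cite{num} and suggested that the necessary number of sites grows like $\ln\beta$ \cite{Rost}.

The rigorous results known to us do not account for this behavior. For a \emph{prescribed} bath, equilibrium energies can be computed in polynomial time \cite{poly}. A prescribed bath of width $w$ is represented to accuracy $\delta$ by $O(\ln(\beta w)\ln(1/\delta))$ poles, with weights of either sign \cite{DLR}, and piecewise analytic baths admit polylogarithmically many complex modes \cite{modes,Trow}. A self-consistent bath, however, is not known in advance, and we shall see that its width is infinite. Cutting off even an exponential tail at $w\sim\ln(1/\delta)$ leaves an extra factor $\ln\ln(1/\delta)$ in the number of poles. Self-consistency has been studied mathematically in Ref.~\cite{Lindsey}, and existence was proved within iterated perturbation theory in Ref.~\cite{Cances}. Error bounds with the exact impurity solver were obtained in Ref.~\cite{Trow}, when $\beta t$ is small enough for the loop to be a contraction.

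Here we prove exponential convergence of the self-consistent scheme with no restriction on the parameters, and we prove that this type of convergence cannot be improved. As in Ref.~\cite{CK}, we consider paramagnetic solutions on the Bethe lattice. We fix the hopping $t>0$ (there $t^2=1/2$), real $U$ and $\mu$, and $0<\beta<\infty$.

A \emph{bath} is a finite positive measure $\nu$ on the real line. An $N$-site bath $\nu=\sum_{k\le N}V_k^2\delta_{\epsilon_k}$ defines
\begin{equation}
H=Un_\up n_\dn-\mu(n_\up+n_\dn)+\sum_{k\sigma}\epsilon_ka^\dagger_{k\sigma}a_{k\sigma}
+\sum_{k\sigma}V_k(a^\dagger_{k\sigma}d_\sigma+{\rm h.c.}).
\end{equation}
The hybridization function, in frequency and in imaginary time, is
\begin{equation}
\hat\nu(z)=\int\frac{d\nu(\epsilon)}{z-\epsilon},\qquad
K\nu(\tau)=\int\frac{e^{-\tau\epsilon}}{1+e^{-\beta\epsilon}}\,d\nu(\epsilon).
\end{equation}
The map $K$ is injective, and it is continuous from weak convergence of measures into the real Hilbert space $\cH=L^2([0,\beta],d\tau/\beta)$. With $\omega_n=(2n+1)\pi/\beta$,
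\begin{equation}
\|K\nu-K\nu'\|^2=\beta^{-2}\sum_{n\in\mathbb Z}|\hat\nu(i\omega_n)-\hat\nu'(i\omega_n)|^2 .
\label{pars}
\end{equation}
Up to normalization, this is the cost function $\chi^2$ of Ref.~\cite{CK} with all frequencies kept. We write $\cB_N$ for the set of all $K\nu$ with $\nu$ an $N$-site bath.

The Liouvillian $LA=[A,H]$ is self-adjoint for the form $(A,B)=\langle\{A^\dagger,B\}\rangle$, where $\langle\cdot\rangle$ is the thermal average. Its spectral measure in the vector $d_\sigma$ is the local density of states $\rho_\nu$, a probability measure. The Green's function is $G_\nu(\tau)=\langle d_\sigma(\tau)d^\dagger_\sigma\rangle=K\rho_\nu(\tau)$. Integrating out the bath gives $G_\nu=\cG[K\nu]$, with $\cG=\mathcal N/\mathcal Z$ and
\begin{equation}
\mathcal Z[\Delta]=\Big\langle\mathcal T\exp\sum_\sigma\int_0^\beta\!\!\int_0^\beta d^\dagger_\sigma(\tau)\Delta(\tau-\tau')d_\sigma(\tau')\,d\tau\,d\tau'\Big\rangle_{\rm atom}.
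\end{equation}
Here $\Delta$ is continued antiperiodically, and $\mathcal N[\Delta](\tau)$ is the same average with $d_\sigma(\tau)d^\dagger_\sigma(0)$ inserted.

By H\"older's inequality for traces, every time-ordered atomic correlator is bounded by one. The terms of order $j$ in both series are therefore at most $(2\beta^2\|\Delta\|)^j/j!$. Hence $\cG$ is an analytic map from $\{\mathcal Z\ne0\}\subset\cH$ into the bounded functions. Its derivative has a bounded integral kernel, and so is compact on $\cH$. The Peierls--Bogoliubov inequality gives $\mathcal Z[K\nu]\ge1$ for finite baths, and by continuity for all baths. Since the second moment of $\rho_\nu$ is at most $2(|\mu|+|U|+\nu(\mathbb R)^{1/2})^2$, the map $\nu\mapsto\rho_\nu$ extends by weak continuity to all baths, with $K\rho_\nu=\cG[K\nu]$.

A \emph{solution} of the mean-field equation is a bath with $\nu=t^2\rho_\nu$. Let $\cS$ be the set of all $K\nu$ with $\nu$ a solution, and put
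\begin{equation}
T=t^2\cG,\qquad F(\Delta)=\Delta-T(\Delta),\qquad r(\nu)=\|F(K\nu)\|.
\end{equation}
The residual $r$ measures the failure of self-consistency. At a fixed point of the loop of Ref.~\cite{CK} it is the misfit.

Besides least squares, we use a fit that needs no minimization. Set
\begin{equation}
E=2|\mu|+6|U|+4t,\qquad\Lambda=\max\Big(0,\ln\frac{\beta E}{\pi}\Big),\qquad\gamma=\frac{\pi^2}{2\Lambda+22}.
\end{equation}
For an integer $k\ge1$ let $h=\pi^2/(4k\ln2)$, $m=\lceil\Lambda/h\rceil$, $N_k=3k+m+1$, $y_j=\omega_ke^{jh}$, and
\begin{equation}
Q(\epsilon)=\prod_{n=0}^{2k-1}(\epsilon^2+\omega_n^2)\prod_{j=0}^m(\epsilon^2+y_j^2).
\end{equation}
Given $N$, take the largest $k$ with $N_k\le N$. Let $\cQ_N\nu$ be $Q$ times the $N_k$-point Gauss quadrature of $d\nu/Q$. It is the unique bath with at most $N_k$ sites that agrees with $\nu$ on all functions $p/Q$, with $p$ a polynomial of degree less than $2N_k$. If $N<N_1$, put $\cQ_N\nu=0$. The \emph{quadrature loop} is
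\begin{equation}
\nu\longrightarrow\rho_\nu\longrightarrow\cQ_N(t^2\rho_\nu).
\label{loop}
\end{equation}
Rational Gauss rules, or multipoint Pad\'e approximants, are classical \cite{Pade}. Geometrically spaced nodes go back to Newman \cite{Newman}, and polynomial Gauss rules have been used for baths before \cite{deVega}. What matters here is the particular choice of $Q$.

Our results are the following four statements.

1) \emph{Solutions exist, and the loop (\ref{loop}) has a fixed point for every $N$. Each fixed point $\nu$ satisfies, for all $n$,}
\begin{equation}
|\hat\nu(i\omega_n)-t^2\hat\rho_\nu(i\omega_n)|\le\frac{130\,t^2}{|\omega_n|}e^{-\gamma N},\qquad r(\nu)\le65\,t^2e^{-\gamma N}.
\end{equation}

2) \emph{Let $\kappa\ge1$. For all large $N$, every $N$-site bath with $r(\nu)\le\kappa\dist(T(K\nu),\cB_N)$ satisfies $r(\nu)\le130\,\kappa t^2e^{-\gamma N}$.} The case $\kappa=1$ is a fixed point of the least-squares loop with an optimal fit.

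3) \emph{There are $C$ and $\theta\in(0,1]$ such that, for every bath with $r(\nu)\le t^2$, some solution $\nu_*$ satisfies}
\begin{equation}
\|K\nu-K\nu_*\|\le Cr(\nu)^\theta,\qquad\sup_\tau|G_\nu(\tau)-G_{\nu_*}(\tau)|\le Cr(\nu)^\theta .
\end{equation}
\emph{If the derivative of $F$ is invertible at all solutions, then $\theta=1$.} Thus the fixed points in 1) and 2) approach the solutions exponentially, also at spinodals and critical points.

4) \emph{If $U\ne0$, there is $\Gamma<\infty$ such that, for all $N\ge1$, every $N$-site bath satisfies $\dist(K\nu,\cS)\ge e^{-\Gamma N}$ and $r(\nu)\ge e^{-\Gamma N}$.}

The proofs begin with two bounds on the self-consistent spectrum. The first is a nested commutator estimate of the kind used in Ref.~\cite{growth}, arranged so that it reproduces itself around the loop. Let $\cM$ be the convex, weakly compact set of baths with
\begin{equation}
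\int\epsilon^{2j}\,d\nu\le t^2(j!\,E^j)^2\qquad(j=0,1,\dots).
\end{equation}
All moments are continuous on $\cM$, and $K$ is a homeomorphism from $\cM$ onto its image.

\medskip\noindent\textbf{Lemma 1.} \emph{If $\int\epsilon^{2j}d\nu\le2t^2(j!E^j)^2$ for $j\le n$, then $\int\epsilon^{2j}d\rho_\nu\le(j!E^j)^2$ for $j\le n+1$. For a finite bath, moreover, $\|L^jd_\sigma\|\le j!E^j/(j+1)$ for $j\le n+1$, even if the two spins have different baths.}

\emph{Proof.} Take a finite bath, and let $a(f)=\sum_kV_kf(\epsilon_k)a_{k\sigma}$, whose operator norm is $\|f\|_{L^2(\nu)}$. We have $Ld_\sigma=-\mu d_\sigma+Ud^\dagger_{-\sigma}d_{-\sigma}d_\sigma+a(1)$ and
\[
L^na(1)=a(\epsilon^n)+\sum_{j<n}\Big(\int\epsilon^jd\nu\Big)L^{n-1-j}d_\sigma .
\]
Put $u_j=\max_\sigma\|L^jd_\sigma\|/(j!E^j)$, and suppose $u_j\le1/(j+1)$ for $j\le n$. Leibniz's rule and $|\int\epsilon^jd\nu|\le2t^2j!E^j$ give
\[
(n+1)E\,u_{n+1}\le|\mu|+|U|\sum_{i+j+l=n}u_iu_ju_l+\sqrt2\,t+2t^2/E .
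\]
Using $(i+1)+(j+1)+(l+1)=n+3$ and $(i+1)(j+1)\ge i+j+1$, the triple sum is at most
\[
\frac3{n+3}\sum_{i+j\le n}\frac1{(i+1)(j+1)}\le3 .
\]
The right side of the recursion is thus at most $E/2$, and $u_{n+1}\le1/(n+2)$. Finally $\int\epsilon^{2j}d\rho_\nu\le2\|L^jd_\sigma\|^2$.

For a general bath, divide the line into finitely many intervals and move the mass of each to its point nearest zero. This does not raise the even moments. Now refine the division and use lower semicontinuity. \qed

\medskip
By Lemma 1, $\nu\mapsto t^2\rho_\nu$ maps $\cM$ continuously into itself. The Schauder--Tychonoff theorem therefore gives a solution, as in Ref.~\cite{Cances}. Every solution has mass $t^2$, and hence lies in $\cM$ by induction on $n$. In particular $\cS$ is compact.

\medskip\noindent\textbf{Lemma 2.} \emph{Every solution has a density bounded by $t/\pi$.}

\emph{Proof.} For a finite bath and ${\rm Im}\,z>0$, let $\psi=(z-L)^{-1}d_\sigma$. The vectors $d_\sigma$ and $a_{k\sigma}$ are orthonormal, and $(a_{k\sigma},\psi)=V_k\hat\rho_\nu(z)/(z-\epsilon_k)$. Bessel's inequality gives
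\[
-{\rm Im}\,\hat\rho_\nu={\rm Im}\,z\;(\psi,\psi)\ge-|\hat\rho_\nu|^2\,{\rm Im}\,\hat\nu .
\]
This extends to all baths. For a solution it says $|\hat\nu(z)|\le t$, and Stieltjes inversion finishes the proof. \qed

\medskip
We turn to the quality of the quadrature. The cutoff $y_m$ has to grow like $k$. But the lowest $2k$ Matsubara frequencies are interpolated exactly, so $y_0$ grows like $k$ as well. The logarithmic range to be covered then stays fixed, which removes the factor $\ln\ln(1/\delta)$.

\medskip\noindent\textbf{Lemma 3.} \emph{The map $\cQ_N$ raises no even moment and is continuous on $\cM$. For $\nu\in\cM$ and $\nu'=\cQ_N\nu$,}
\begin{equation}
|\hat\nu(i\omega_n)-\hat\nu'(i\omega_n)|\le130\,t^2e^{-\gamma N}/|\omega_n|,\qquad\|K\nu-K\nu'\|\le65\,t^2e^{-\gamma N}.
\label{fit}
\end{equation}

\emph{Proof.} The polynomial $\epsilon^{2j}Q$ is even with nonnegative coefficients. Its derivative of order $2N_k$ is thus nonnegative, so Gauss quadrature does not overestimate its integral. This proves the first claim. If $\nu_i\to\nu$ in $\cM$, every limit point of $\cQ_N\nu_i$ has the property that defines $\cQ_N\nu$. This proves continuity.

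Let $R=P/Q$, where
\[
P(\epsilon)=\epsilon^{4k}(1-\epsilon^2/y_m^2)^k\prod_{j=0}^m(\epsilon^2-y_j^2)
\]
has degree $2N_k$. For $z=i\omega_n$, the function $[1-R(\epsilon)/R(z)]/(z-\epsilon)$ is one on which $\nu$ and $\nu'$ agree. Therefore
\begin{equation}
|\hat\nu(z)-\hat\nu'(z)|\le\frac1{|\omega_n|\,|R(z)|}\int|R|\,d(\nu+\nu').
\label{err}
\end{equation}
The right side vanishes for $0\le n<2k$.

On both axes we need to bound
\[
B(x)=\prod_{j=0}^m\frac{|x^2-y_j^2|}{x^2+y_j^2}=\exp\Big[-\sum_{j=0}^mg(u-jh)\Big],
\]
where $u=\ln(x/y_0)$ and $g(u)=-\ln|\tanh u|$. The function $g$ is even, and is convex and decreasing for $u>0$. The trapezoidal rule thus overestimates $\int g(u-s)\,ds$ on every cell $[jh,(j+1)h]$ that does not contain $u$. On the cell containing $u$ it underestimates by at most $h$. Indeed, $\int_0^ag\le a(g(a)+1)$ by concavity of $\tanh$, and $ag(a)+(h-a)g(h-a)\le\frac h2[g(a)+g(h-a)]$. Hence
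\[
\sum_{j=0}^mg(u-jh)\ge\frac1h\int_{u-mh}^ug\;-1 .
\]
Expanding $g$ in powers of $e^{-2u}$ gives $\int_{\mathbb R}g=\pi^2/4$ and $\int_v^\infty g\le\frac{\pi^2}4\min(1,e^{-2v})$. Since $\pi^2/(4h)=k\ln2$ and $2^{\min(1,s)}\le1+s$ for $s\ge0$, we obtain
\begin{equation}
B(x)\le e\,2^{-k}(1+y_0^2/x^2)^k(1+x^2/y_m^2)^k .
\label{B}
\end{equation}

Exactly $k$ of the frequencies $\omega_0,\dots,\omega_{2k-1}$ are at least $y_0$. For real $\epsilon$, and for $\omega\ge\omega_{2k}$, it follows that
\begin{align*}
|R(\epsilon)|&\le(1+y_0^2/\epsilon^2)^{-k}\,|1-\epsilon^2/y_m^2|^k\,B(|\epsilon|),\\
1/|R(i\omega)|&\le(1-y_0^2/\omega^2)^k\,(1+\omega^2/y_m^2)^{-k}\,B(\omega).
\end{align*}
By (\ref{B}), both are at most $e\,2^{-k}$, the first provided that $|\epsilon|\le y_m$. For $|\epsilon|>y_m$ we have $|R|\le(\epsilon/y_m)^{2k}$. As $y_m\ge2kE$, this region contributes at most $t^24^{-k}$ for either measure. The right side of (\ref{err}) is therefore at most $2e(e+1)t^24^{-k}/|\omega_n|$.

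Finally, $3\pi^2/(4\ln2)<11$ gives $N+1\le N_{k+1}\le2+(k+1)(\ln4)/\gamma$. Hence $4^{-k}\le4e^\gamma e^{-\gamma N}\le6.3\,e^{-\gamma N}$, which proves the first bound in (\ref{fit}). If $N<N_1$, the last inequality holds with $k=0$, and $|\hat\nu(i\omega_n)|\le t^2/|\omega_n|$ suffices. The second bound follows from (\ref{pars}) and $\sum_n\omega_n^{-2}=\beta^2/4$. \qed

\medskip
Statement 1) is now immediate. The loop (\ref{loop}) maps $\cM$ continuously into itself, so it has a fixed point. Every fixed point lies in $\cM$, by induction on the moments, and Lemma 3 applies to $t^2\rho_\nu$.

Statements 2) and 3) meet two obstacles. A least-squares fit need not preserve the moment bounds, and a zero of $F$ need not come from a positive measure. The next lemma removes both.

\medskip\noindent\textbf{Lemma 4.} \emph{For every $\eta\in(0,1]$, all $\Delta$ in some neighborhood of $\cS$ in $\cH$ satisfy}
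\begin{equation}
\dist(T(\Delta),K\cM)\le\eta\,\|F(\Delta)\| .
\end{equation}

\emph{Proof.} Let $\Delta_*=K\nu_*\in\cS$, and let $J$ be the derivative of $T$ at $\Delta_*$. The functions $K(\phi\nu_*)$, with $\phi$ real, continuous and compactly supported, are dense in $\cH$. Indeed, if $f$ is orthogonal to all of them, the entire function $\int_0^\beta f(\tau)e^{-\tau\epsilon}d\tau$ vanishes on the support of $\nu_*$. That support has an accumulation point by Lemma 2, so $f=0$.

Choose $\delta>0$ with $\delta(3+2\|J\|)\le\eta/2$. Since $J$ is compact, there is an orthogonal projection $\Pi$ of finite rank with $\|J(1-\Pi)\|\le\delta$. By density there is a linear map $p\mapsto\phi_p$, depending only on $\Pi p$, with $\|K(\phi_p\nu_*)-\Pi p\|\le\delta\|p\|$. By weak continuity, the same holds with $2\delta$ for all $\nu\in\cM$ near $\nu_*$.

Take such a $\nu$, take $\Delta$ near $\Delta_*$, and put $p=\Delta-K\nu$. For small enough neighborhoods, $|\phi_p|\le1$. Then $\tilde\nu=(1+\phi_p)\nu$ is a bath with $\tilde\nu\le2\nu$, and Lemma 1 gives $T(K\tilde\nu)\in K\cM$. Moreover $K\tilde\nu=\Delta+q$, where $q=K(\phi_p\nu)-p$ satisfies
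\[
\|q\|\le2\|p\|,\qquad\|Jq\|\le\delta(1+2\|J\|)\|p\| .
\]
Near $\Delta_*$ the derivative of $T$ is within $\delta$ of $J$. Consequently
\begin{equation}
\dist(T(\Delta),K\cM)\le\|T(\Delta+q)-T(\Delta)\|\le\tfrac\eta2\|\Delta-K\nu\| .
\label{shadow}
\end{equation}
Now choose $\nu\in\cM$ to attain the distance $\lambda$ on the left. This $\nu$ is near $\nu_*$, because $\lambda\le\|T(\Delta)-\Delta_*\|$. Then (\ref{shadow}) gives $\lambda\le\frac\eta2(\|F(\Delta)\|+\lambda)$, whence $\lambda\le\eta\|F(\Delta)\|$. \qed

\medskip
For every bath, $T(K\nu)$ lies in the set $\mathcal C=\{K\nu':\nu'(\mathbb R)\le t^2\}$. This set is compact, since the kernel of $K$ is bounded and vanishes at $\epsilon=\pm\infty$ for $0<\tau<\beta$. Thus, if $r(\nu_i)\to0$, a subsequence of $K\nu_i$ tends to a zero of $F$ in $\mathcal C$, which belongs to $\cS$. A small residual therefore places $K\nu$ in any given neighborhood of $\cS$.

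To prove 2), note that $\dist(\cdot,\cB_N)$ decreases to zero on $\mathcal C$, and does so uniformly by Dini's theorem. For large $N$ the baths in 2) have small residual, and Lemma 4 applies with $\eta=1/(2\kappa)$. Together with Lemma 3 it gives
\[
r(\nu)\le\kappa\Big[\frac{r(\nu)}{2\kappa}+65\,t^2e^{-\gamma N}\Big],
\]
which is the assertion.

For 3) we use the inequality of \L ojasiewicz \cite{Loj}: a real-analytic map $f$ between finite-dimensional spaces, with $f(0)=0$, satisfies $\dist(\xi,f^{-1}(0))\le C|f(\xi)|^\theta$ near $0$, for some $C$ and some $\theta\in(0,1]$.

At $\Delta_*\in\cS$ the derivative $1-J$ of $F$ is Fredholm. Let $P_0$ and $P_1$ be the orthogonal projections on its kernel and its range. Then $(\xi,\xi')=(P_0(\Delta-\Delta_*),P_1F(\Delta))$ are analytic coordinates near $\Delta_*$. Let $f(\xi)$ be the value of $(1-P_1)F$ at $(\xi,0)$. We have $\|\xi'\|\le\|F(\Delta)\|$ and $|f(\xi)|\le C\|F(\Delta)\|$. Hence $\Delta$ is within $C\|F(\Delta)\|^\theta$ of a zero of $F$, with $\theta=1$ if the kernel is trivial.

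By Lemma 4, a zero of $F$ close to $\cS$ lies in $K\cM$, and so in $\cS$. Compactness of $\cS$ gives the first bound in 3) for small $r$. Enlarging $C$ covers $r\le t^2$, since $\dist(K\nu,\cS)\le r+2t^2$. The second bound follows because the derivative of $\cG$, as a map into bounded functions, is uniformly bounded on the segment from $K\nu$ to $K\nu_*$, where $\mathcal Z\ge1$.

It remains to prove 4), and from now on $U\ne0$. We show that self-consistency keeps creating spectral weight at higher energies, too much of it for $N$ sites to reproduce. The first step follows an extremal operator string. Counting such strings is a known route to lower bounds on operator growth in spin systems \cite{Bouch}. Below, $c$ and $C$ are positive constants that may depend on the parameters and the solution.

\medskip\noindent\textbf{Lemma 5.} \emph{No solution has bounded support.}

\emph{Proof.} Suppose that $\nu=t^2\rho$ is supported in $[-w,w]$. Let $B_n$ be the least norm in $L^2(\rho)$ of a monic polynomial of degree $n$. Then $B_0=1$ and $B_n\le w^n$. Write the bath as a chain $c_{0\sigma}=d_\sigma,c_{1\sigma},c_{2\sigma},\dots$, with hoppings $g_1,g_2,\dots$. The theory of orthogonal polynomials gives $g_1\cdots g_j=tB_{j-1}$. Truncate the chain at a large finite length. This is ordinary Gauss quadrature, so the truncated bath lies in $\cM$ and is supported in $[-w,w]$.

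Let $j\ge1$, let $p$ be real and monic of degree $3j+1$, and put $O=p(L)d_\up$. Expand $O$ in words by Leibniz's rule. Each application of $L$ changes the site of one letter by at most one, or replaces a letter on site $0$ by three letters on site $0$.

Take successive graded commutators of $O$ with $c^\dagger_{j\up}$, $c^\dagger_{j\dn}$ and $c_{j\dn}$. Only words with three letters on site $j$ survive. These need one interaction step and $3j$ outward hops. No step is left over, so the interaction step comes first. The triple commutator is therefore the number
\[
\pm U\frac{(3j)!}{(j!)^3}(tB_{j-1})^3 .
\]
It is also a sum of eight terms $\pm AOA'$, where $A$ and $A'$ are products of the three chain operators. By cyclicity of the trace and the Cauchy--Schwarz inequality,
\[
|\langle AOA'\rangle|\le\|e^{\beta H}A'e^{-\beta H}\|\,(O,O)^{1/2}.
\]

The operator norm here is bounded independently of $j$ and of the length of the chain. To see this, let $H_{\rm d}$ be $H$ without the hybridization. Conjugation by $e^{\tau H_{\rm d}}$, for $|\tau|\le\beta$, leaves the hybridization and the $c_{j\sigma}$ uniformly bounded, because the bath energies lie in $[-w,w]$. The Dyson series then bounds $e^{\beta H}e^{-\beta H_{\rm d}}$ and its inverse.

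Let the length of the chain tend to infinity, and minimize over $p$. We get
\[
B_{3j+1}\ge c\,j^{-2}\,3^{3j}B_{j-1}^3 .
\]
For $j_i=2\cdot3^i-1$ we have $j_{i+1}-1=3j_i+1$. The numbers $z_i=(\ln B_{j_i-1})/(j_i+1)$ thus satisfy $z_0=0$ and $z_{i+1}\ge z_i+\ln3-C(i+1)3^{-i}$. They tend to infinity, contradicting $B_n\le w^n$. \qed

\medskip
The second step describes an added electron that decays into two fast bath electrons and a hole of fixed energy. Fix the unit of energy, and for large $x$ put $M(x)=\nu([x-x^{-8},x+x^{-8}])$.

\medskip\noindent\textbf{Lemma 6.} \emph{Let $\nu$ be a solution, $\zeta$ a point of its support, and $\ell>0$. There is $x_0$ with the following property. If $x_\up,x_\dn\ge x_0$, $1/20\le x_\up/x_\dn\le20$ and $X=x_\up+x_\dn$, then some $x$ with $|x-(X-\zeta)|\le\ell$ satisfies}
\begin{equation}
M(x)\ge X^{-15}M(x_\up)M(x_\dn).
\label{fuse}
\end{equation}
\emph{The same $x_0$ serves for all solutions near $\nu$.}

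\emph{Proof.} Choose a smooth function $\phi(y)=\int\check\phi(s)e^{-iys}ds$, supported in $|y+\zeta|<\ell$, with $0\le\phi\le1$ and $\phi(-\zeta)>0$. Then
\[
\kappa_\zeta=\int\frac{\phi(-\epsilon)}{1+e^{\beta\epsilon}}\,d\rho_\nu=\langle(\phi(L)d^\dagger_\dn)\,d_\dn\rangle>0 .
\]
Let $I_\sigma$ be the interval that defines $M(x_\sigma)$. We work with the finite approximations from the proof of Lemma 1, with cells compatible with both intervals. All constants below are independent of the approximation. The constants in the $O$ terms are also independent of the solution.

Call the modes of spin $\sigma$ in $I_\sigma$ the \emph{packet} $\sigma$. Put $v_\sigma=M(x_\sigma)^{1/2}$, which we may assume positive. Lemma 2 gives $v_\sigma=O(X^{-4})$. Define
\[
b_\sigma=v_\sigma^{-1}\sum_{k\in I_\sigma}V_ka_{k\sigma},\qquad W_\sigma=d^\dagger_\sigma b_\sigma+{\rm h.c.}
\]
Then $H=H(v)=H(0)+\sum_\sigma v_\sigma W_\sigma$, and in $H(0)$ the packets are decoupled. Regard $v=(v_\up,v_\dn)$ as a real variable at fixed $b_\sigma$, and consider
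\begin{align*}
D(v)&=\phi(L-X)d_\up=\int\check\phi(s)e^{iXs}\,e^{isH(v)}d_\up e^{-isH(v)}\,ds,\\
A(v)&=\langle D(v)Y\rangle_v,\qquad Y=b^\dagger_\up b^\dagger_\dn d_\dn .
\end{align*}
At the physical value of $v$, the Cauchy--Schwarz inequality gives
\begin{equation}
|A(v)|^2\le\int\phi(\epsilon-X)^2\,d\rho_\nu .
\label{CS}
\end{equation}
By Duhamel's formula and H\"older's inequality, the $v$-derivatives of $D(v)$ and of the thermal state, up to third order, are uniformly bounded in norm. Conjugation by the particle-number parity of a packet shows that $A$ is odd in each $v_\sigma$. Hence
\begin{equation}
A(v)=v_\up v_\dn\,[\partial_\up\partial_\dn A(0)+O(X^{-4})].
\label{odd}
\end{equation}

We compute the derivative from the Dyson series. From here on, a time argument denotes real-time evolution under $H(0)$. By Lemma 1, all time derivatives of $d_\sigma(s)$ are bounded in norm. We may replace $b_\sigma(s)$ by $e^{-ix_\sigma s}b_\sigma$, at a total cost $O(X^{-8})$. Integration by parts in $s$ gives $\|D(0)\|=O(X^{-4})$. Next,
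\[
\partial_\sigma D(0)=i\int_0^1d\lambda\int ds\,s\,\check\phi(s)e^{iXs}\,[W_\sigma(\lambda s),d_\up(s)].
\]
The phases are $e^{i(X\pm\lambda x_\sigma)s}$, with $X\pm\lambda x_\sigma\ge X/21$. So $\|\partial_\sigma D(0)\|=O(X^{-4})$ as well, and
\[
\partial_\up\partial_\dn A(0)=\langle\partial_\up\partial_\dn D(0)\,Y\rangle_0+O(X^{-4}).
\]

Since $H(0)$ conserves the particle number in each packet, only the terms containing $b_\up b_\dn$ contribute. Let $W_\alpha$ act at time $s-u$, and $W_{\alpha'}$ at time $s-u-u'$, where $\alpha'=-\alpha$. Put $u=\lambda s$ and $u'=\lambda's$. These terms are
\begin{equation}
\sum_\alpha\int_{\substack{\lambda,\lambda'\ge0\\ \lambda+\lambda'\le1}}d\lambda\,d\lambda'\int ds\,s^2\check\phi(s)\,e^{i(X\lambda+x_{\alpha'}\lambda')s}\,C_\alpha(s;\lambda s,\lambda's)\,b_{\alpha'}b_\alpha ,
\label{second}
\end{equation}
where
\[
C_\alpha(s;u,u')=[d^\dagger_{\alpha'}(s-u-u'),\{d^\dagger_\alpha(s-u),d_\up(s)\}].
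\]
At $u=0$ the anticommutator is a number, so $C_\alpha(s;0,u')=0$. Furthermore,
\[
\partial_uC_\alpha(0;0,0)=-i[d^\dagger_{\alpha'},\{(Ld_\alpha)^\dagger,d_\up\}].
\]
This equals $iUd^\dagger_\dn$ for $\alpha=\up$ and $-iUd^\dagger_\dn$ for $\alpha=\dn$. For both orderings, therefore, Taylor's formula gives
\[
C_\alpha(s;u,u')\,b_{\alpha'}b_\alpha=iUu\,d^\dagger_\dn(s)\,b_\dn b_\up+\mbox{remainder of second order in }u,u'.
\]

After five integrations by parts in $s$, the remainder contributes at most $C(\lambda+\lambda')^2[1+X(\lambda+\lambda')]^{-5}$ to the inner integral of (\ref{second}). Its total contribution is $O(X^{-4})$.

For the leading term, let $\Theta(\xi)=\int\check\phi(s)e^{i\xi s}d^\dagger_\dn(s)\,ds$. This function and its derivatives decay in norm faster than any power. Rescale $\xi=X\lambda$ and $\xi'=x_{\alpha'}\lambda'$, and extend the integration to the quadrant, with error $O(X^{-4})$. The coefficient of $b_\dn b_\up$ becomes
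\[
-\frac U{X^2x_{\alpha'}}\int_0^\infty\!\!\int_0^\infty\xi\,\Theta'''(\xi+\xi')\,d\xi\,d\xi'=\frac{U\,\Theta(0)}{X^2x_{\alpha'}} .
\]
Sum over $\alpha$, and use the factorization of the thermal state of $H(0)$:
\begin{equation}
\partial_\up\partial_\dn A(0)=\frac U{Xx_\up x_\dn}\langle\Theta(0)d_\dn\rangle_0\,\langle b_\up b^\dagger_\up\rangle_0\,\langle b_\dn b^\dagger_\dn\rangle_0+O(X^{-4}).
\label{amp}
\end{equation}
The last two averages are at least $1/2$, since the packet energies are positive. The first is $\kappa_\zeta+O(X^{-4})$, again by Duhamel's formula.

Combine (\ref{CS}), (\ref{odd}) and (\ref{amp}), and pass to the limit of the finite approximations. For large $X$, the interval $|\epsilon-(X-\zeta)|\le\ell$ has $\nu$-mass at least $cX^{-6}M(x_\up)M(x_\dn)$. It is covered by $O(X^8)$ intervals $[x-x^{-8},x+x^{-8}]$ with centers inside it. One of them satisfies (\ref{fuse}) when $X$ is large. The threshold depends on $\nu$ only through a lower bound for $\kappa_\zeta$, which is continuous in $\nu$. \qed

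\medskip
We now iterate Lemma 6. The particle-hole transformation sends $\mu$ to $U-\mu$, reflects the bath, and preserves the norm (\ref{pars}). By Lemma 5 we may thus assume that the support of the solution $\nu$ is unbounded above. Choose two points $\zeta_\pm=\zeta_0\pm\ell$ of the support. Then choose $y$ in the support, beyond both thresholds $x_0$ and beyond $2|\zeta_0|+4\ell+1$, and so large that $M\le1$ on $[y,\infty)$. Put
\[
f(x)=\min_{|x'-x|\le y}[-\ln M(x')].
\]

We have $M(y)>0$. Apply Lemma 6 repeatedly, with $x_\dn=y$ and with $x_\up$ the point last obtained. This gives points of positive $M$, at spacings between $y/2$ and $3y/2$, that reach beyond $12y$. Hence $f$ is bounded on $[4y,12y]$.

For $x>12y$, let $x_\up$ attain $f(x/2)$, and let $x_\dn$ attain $f(x'')$, where $x''=x-x_\up+\zeta_0$. Then $x_\up+x_\dn-\zeta_0$ is within $y$ of $x$. For one choice of sign, $x_\up+x_\dn-\zeta_\pm$ is within $y-\ell$ of $x$. With that choice Lemma 6 gives
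\[
f(x)\le f(x/2)+f(x'')+15\ln(2x),\qquad|x''-x/2|\le2y .
\]
Let $f_i$ be the supremum of $f$ on $[4y,\,4y+2^{i+3}y]$. It follows that $f_i\le2f_{i-1}+C(i+1)$, and so $f_i\le C2^i$. With $R_0=y+1$, we conclude that
\begin{equation}
\nu([x-R_0,x+R_0])\ge e^{-Cx}\qquad(x\ge4y).
\label{tail}
\end{equation}
By Lemma 2, $M(y)$ is continuous on the set of solutions. The same constants therefore serve for all solutions near $\nu$.

Finally, let $\nu'$ be any $N$-site bath. Let $p$ be a real monic polynomial of degree $N$ that vanishes at its energies, and put
\[
q(\epsilon)=\prod_{n=0}^N(\epsilon^2+\omega_n^2),\qquad p_*=\max_{0\le n\le N}|p(i\omega_n)|>0 .
\]
Then $\int(p^2/q)\,d\nu'=0$. Since $\omega_l^2-\omega_n^2=(2\pi/\beta)^2(l-n)(l+n+1)$, we have $|q'(i\omega_n)|\ge c^N(N!)^2$. Partial fractions and (\ref{pars}) give
\begin{equation}
\int\frac{p^2}q\,d\nu\le\frac{C^Np_*^2}{(N!)^2}\,\|K\nu-K\nu'\| .
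\label{upper}
\end{equation}

For $j=0,\dots,N$, consider the interval in (\ref{tail}) centered at $4y+3R_0j$, and let $\xi_j$ minimize $|p|$ on it. We have $|\xi_i-\xi_j|\ge|i-j|$, and all $\xi_j$ and $\omega_n$ are at most $CN$. The Lagrange basis polynomials for these points are thus bounded at $i\omega_n$ by $(CN)^N/[j!(N-j)!]\le C'^N$. Hence $|p(\xi_j)|\ge c^Np_*$ for some $j$. Keeping only this interval, we find
\begin{equation}
\int\frac{p^2}q\,d\nu\ge\frac{c^Np_*^2}{N^{2N+2}} .
\label{lower}
\end{equation}
Equations (\ref{upper}) and (\ref{lower}) give $\|K\nu-K\nu'\|\ge e^{-\Gamma N}$. The constant is locally uniform in $\nu$, and hence uniform on the compact set $\cS$. By 3), the residual of $\nu'$ is either larger than $t^2$ or at least $(e^{-\Gamma N}/C)^{1/\theta}$. Increasing $\Gamma$ completes the proof of 4).

Some comments on the scope of these results may be useful. The condition $U\ne0$ in 4) is necessary. At $U=0$ the solution is a semicircle, and $K\nu(\tau)$ is the integral of the entire function $e^{(\beta/2-\tau)\epsilon}$ against $d\nu/[2\cosh(\beta\epsilon/2)]$. Gauss quadrature of this measure has error at most $(C/N)^{2N}$. Also, the pointwise bound in 1) involves $\beta$ only through the frequency grid. It therefore holds at arbitrarily low physical temperature on the grid of a fictitious $\beta$, the device used in Ref.~\cite{CK}.

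Our statements concern fixed points, and not the convergence of the iteration toward them. The existence of fixed points is proved for the quadrature loop only. The constants in 3) and 4), and the threshold in 2), are not explicit, and we do not determine the exact rate between $\gamma$ and $\Gamma$.

To summarize, at every $U\neq0$, every chemical potential and every positive temperature, the smallest self-consistency error attainable with $N$ bath sites lies between $e^{-\Gamma N}$ and $65t^2e^{-\gamma N}$. A residual $\delta t^2$ is reached with $\lceil(2/\pi^2)(\Lambda+11)\ln(65/\delta)\rceil$ sites, and the resulting Green's functions approach exact solutions exponentially. The exponential law seen by Caffarel and Krauth for small baths thus persists for all $N$. That it never crosses over to faster convergence is a consequence of the interaction and of self-consistency.

\end{document}
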